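\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setting}[thm]{Setting}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\K}{\mathrm K}
\newcommand{\e}{\mathrm e}
\newcommand{\rma}{\mathrm a}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Almost Gorenstein Rees algebras of parameters]{Almost Gorenstein Rees algebras of parameters via the associated graded ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

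\begin{abstract}
Short proofs are given of the theorems of Goto, Matsuoka, Taniguchi and Yoshida that determine when the Rees algebra of an ideal generated by parameters, or of a socle ideal of parameters, is an almost Gorenstein graded ring. They rest on a surjection from the canonical module of the Rees algebra onto that of the associated graded ring $G$. The same argument settles the question for every ideal of positive height such that $G$ is Cohen--Macaulay with $a$-invariant at most $-3$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proofs of the two main theorems of \cite{GMTY} on almost Gorenstein Rees algebras. Almost Gorenstein rings first appeared in the work of Barucci and Fr\"oberg \cite{BF} on analytically unramified rings of dimension one. Goto, Matsuoka and Phuong \cite{GMP} removed the assumption on the completion, and Goto, Takahashi and Taniguchi \cite{GTT} introduced local and graded versions in all dimensions. Only the graded version concerns us here. It is defined in terms of the modules studied in \cite{BHU}.

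\begin{defn}
A nonzero finitely generated module $M$ over a Noetherian local ring is an \emph{Ulrich module} if it is Cohen--Macaulay and its minimal number of generators $\mu(M)$ equals its multiplicity $\e(M)$ with respect to the maximal ideal.
\end{defn}

For graded modules these notions refer to the localization at the graded maximal ideal.

\begin{defn}[\cite{GTT}]
Let $A=\bigoplus_{n\ge0}A_n$ be a Cohen--Macaulay graded ring with $A_0$ local and with graded canonical module $\K_A$. Put $a=\rma(A)=-\min\{n\mid[\K_A]_n\ne0\}$. One calls $A$ an \emph{almost Gorenstein graded ring} if there is an injection $A\to\K_A(-a)$ of graded modules whose cokernel $C$ is zero or satisfies $\mu(C)=\e(C)$.
\end{defn}

For an ideal $I$ of a local ring $(R,\m)$, write $\calR(I)=R[It]$ for the Rees algebra and $\gr_I(R)=\calR(I)/I\calR(I)$ for the associated graded ring. The first theorem below was obtained for full systems of parameters of Gorenstein rings in \cite[Theorem 8.3]{GTT}, and for subsystems in \cite[Theorem 1.3]{GMTY}. Goto, Rahimi, Taniguchi and Truong \cite[Theorem 1.3]{GRTT} then extended it to Cohen--Macaulay rings, and we prove it in that generality. The second is \cite[Theorem 1.4]{GMTY}, without the assumption made there that $R/\m$ is infinite.

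\begin{thm}\label{A}
Let $Q$ be generated by a subsystem of parameters $a_1,\dots,a_r$, with $r\ge3$, in a Cohen--Macaulay local ring $R$ having a canonical module. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item The graded ring $\calR(Q)$ is almost Gorenstein.
\item $R$ is regular, and $a_1,\dots,a_r$ extends to a regular system of parameters.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
Let $Q\ne\m$ be a parameter ideal in a regular local ring $(R,\m)$ of dimension $d\ge3$, and put $I=Q:\m$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item The graded ring $\calR(I)$ is almost Gorenstein.
\item $I=\m$, or else $d=3$ and $I=(x)+\m^2$ with $x\in\m\setminus\m^2$.
\end{enumerate}
\end{thm}

The proofs of Theorem \ref{A} in \cite{GMTY} and \cite{GRTT} extract a presentation of $\K_{\calR(Q)}$ from the Eagon--Northcott complex and use it to compute a multiplicity. The proof in \cite{GRTT}, which is the closest to ours, also needs an induction on Koszul cycles to show that a certain quotient of $C$ is Cohen--Macaulay. The proof of Theorem \ref{B} in \cite{GMTY} starts from Ulrich's formula for the canonical module \cite{U}. It treats the cases $Q\subseteq\m^2$ and $Q\nsubseteq\m^2$ by separate estimates for numbers of generators.

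We use no resolution and no formula for the canonical module. Put $G=\gr_I(R)$. When $G$ is Cohen--Macaulay and $\rma(G)\le-3$, the module $\K_G$ is a quotient of $C$ for degree reasons. Hence $\K_G$ is Ulrich as soon as $C$ is, and a ring with an Ulrich canonical module is regular. This leads to the following statement, which to our knowledge is new.

\begin{thm}\label{C}
Let $I$ be a proper ideal of positive height in a Cohen--Macaulay local ring $R$ having a canonical module. Suppose that $G=\gr_I(R)$ is Cohen--Macaulay and $\rma(G)\le-3$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item The graded ring $\calR(I)$ is almost Gorenstein.
\item $R$ is regular, and $I$ is generated by part of a regular system of parameters.
\end{enumerate}
\end{thm}

The idea of passing from $C$ to a Cohen--Macaulay quotient of the same dimension is taken from \cite{GRTT}. The comparison of $\K_{\calR(I)}$ with $\K_G$ (Proposition \ref{key}) is a known device in the study of Gorenstein Rees algebras; see Ikeda \cite{I}, Zarzuela \cite{Z}, and Trung, Vi\^et and Zarzuela \cite{TVZ}. We prove the form of it that we need. Our contribution is to take $\K_G$ as the quotient, which makes the computations unnecessary.

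Section 2 contains the proof of Theorem \ref{C}, of which Theorem \ref{A} is a special case. Section 3 deals with socle ideals. For $d\ge4$ they too fall under Theorem \ref{C}, and for $d=3$ Proposition \ref{key} gives both implications at once.

Throughout, rings are Noetherian and $\ell$ denotes length. For a graded module $M$ we write $M_{\ge n}=\bigoplus_{i\ge n}M_i$ and $[M(j)]_n=M_{n+j}$. Basic facts on canonical modules and multiplicities are used as in \cite[Sections 3.3, 3.6, 4.6]{BH}. Besides these we quote two standard Cohen--Macaulay criteria, \cite{TI} and \cite{VV}, each stated where it is used.

\section{The case where the ideal is generated by parameters}

We start with two elementary lemmas. Lemma \ref{ulrich}(1) and Lemma \ref{coker} can also be found in \cite[Sections 2 and 3]{GTT}.

\begin{lem}\label{ulrich}
Let $(A,\n)$ be a local ring and $M$ a nonzero Cohen--Macaulay $A$-module of dimension $s$.
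\begin{enumerate}[\rm(1)]
\item Let $\q=(f_1,\dots,f_s)\subseteq\n$. If $\n M=\q M$, then $M$ is Ulrich. The converse holds if $\q$ is a reduction of $\n$ modulo the annihilator of $M$.
\item If $M$ is Ulrich, so is every Cohen--Macaulay quotient of $M$ of dimension $s$.
\item If $A$ is Cohen--Macaulay and has an Ulrich canonical module, then $A$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Under either hypothesis, $\e(M)$ is the multiplicity of $M$ with respect to $\q$, which is $\ell(M/\q M)$. Compare this with $\mu(M)=\ell(M/\n M)$.

For (2) and (3) we pass to $A[X]_{\n A[X]}$, so that the residue field is infinite and a reduction $\q$ as in (1) exists. Then (2) holds because the equality $\n M=\q M$ is inherited by quotients. In (3), take $M=\K_A$. Then $\q$ is a parameter ideal of $A$, and $\n$ kills the faithful $A/\q$-module $\K_A/\q\K_A\cong\K_{A/\q}$. Hence $\n=\q$.
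\end{proof}

\begin{lem}\label{coker}
Let $A$ be a Cohen--Macaulay local ring of dimension $d+1$. The cokernel $C$ of an injection $A\to\K_A$ is zero or Cohen--Macaulay of dimension $d$.
\end{lem}

\begin{proof}
At a minimal prime, $A$ and $\K_A$ have the same length, so $C$ vanishes there. Thus $\dim C\le d$, and the depth lemma gives $\operatorname{depth}C\ge d$.
\end{proof}

\begin{setting}\label{set}
Let $(R,\m)$ be a $d$-dimensional Cohen--Macaulay local ring with a canonical module, and $I$ a proper ideal of positive height. Assume that $G=\gr_I(R)$ is Cohen--Macaulay with $\rma(G)\le-2$. Put
$$\calR=\calR(I),\qquad \M=\m\calR+\calR_+,\qquad K=\K_\calR,\qquad D=K/\calR K_1.$$
\end{setting}

The Rees algebra of an ideal of positive height is Cohen--Macaulay whenever the associated graded ring is Cohen--Macaulay with negative $a$-invariant \cite[Theorem 1.1]{TI}. So $\calR$ is Cohen--Macaulay, of dimension $d+1$, while $R$ and $G$ are Cohen--Macaulay quotients of $\calR$ of dimension $d$.

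\begin{prop}\label{key}
In Setting \ref{set} the following hold.
\begin{enumerate}[\rm(1)]
\item $K_n=0$ for $n\le0$, and $K_1\cong\K_R$. In particular $\rma(\calR)=-1$.
\item There is an exact sequence of graded $\calR$-modules
$$0\longrightarrow K_{\ge2}(1)\overset{\theta}{\longrightarrow}K\overset{\pi}{\longrightarrow}\K_G(1)\longrightarrow0.$$
\item For $a\in I$ we have $at\cdot\theta(x)=ax$ if $x\in K_{\ge2}$, and $\theta(at\cdot x)=ax$ if $x\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $W=\Hom_\calR(\calR_+,K)$ and apply $\Hom_\calR(-,K)$ to the exact sequences
$$0\to\calR_+\to\calR\to R\to0,\qquad 0\to\calR_+(1)\overset{t^{-1}}{\longrightarrow}\calR\to G\to0.$$
For $B=R$ and $B=G$, duality gives $\Hom_\calR(B,K)=0$ and $\Ext^1_\calR(B,K)\cong\K_B$. After shifting the second sequence we obtain exact sequences
$$0\to K\overset{\alpha}{\to}W\to\K_R\to0,\qquad 0\to K(1)\overset{\beta}{\to}W\to\K_G(1)\to0,$$
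in which $\alpha(x)(f)=fx$ and $\beta(x)(f)=(t^{-1}f)x$ for $f\in\calR_+$.

The module $\K_R$ lives in degree $0$, and $\K_G(1)$ lives in degrees $\ge1$. Therefore $\alpha:K_n\to W_n$ is bijective for $n\ne0$, and $\beta:K_{n+1}\to W_n$ is bijective for $n\le0$. It follows that $K_0\cong K_{-1}\cong K_{-2}\cong\cdots$, and these vanish because $K$ is finitely generated. Hence $K_1\cong W_0\cong\K_R$, which proves (1).

Now $\alpha$ identifies $K$ with $W_{\ge1}$. The part of the second sequence in degrees $\ge1$ is the sequence in (2), with $\theta=\alpha^{-1}\beta$. Evaluating $\alpha(\theta(x))=\beta(x)$ at $f=at$ gives the first formula in (3). The second follows from $\beta(at\cdot x)=\alpha(ax)$.
\end{proof}

\begin{cor}\label{crit}
In Setting \ref{set}, suppose that $R$ is regular. Then $D$ is zero or Cohen--Macaulay of dimension $d$, and $\calR$ is an almost Gorenstein graded ring if and only if $D$ is zero or Ulrich.
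\end{cor}

\begin{proof}
Here $K_1\cong R$, and $K$ is torsion-free over the domain $\calR$. So a generator of $K_1$ defines an injection $\calR\to K(1)$ with cokernel $D(1)$. The cokernel of any other graded injection $\calR\to K(1)$ maps onto $D(1)$. Now apply Lemmas \ref{coker} and \ref{ulrich}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
$(1)\Rightarrow(2)$ Choose $\xi\in K_1$ defining an injection $\calR\to K(1)$ whose cokernel $C$ is zero or Ulrich of dimension $d$ (Lemma \ref{coker}). Since $\rma(G)\le-3$, we have
$$\pi(\xi)\in[\K_G]_2=0.$$
Thus $\pi$ induces a surjection $C\to\K_G(2)$. As $\K_G$ is Cohen--Macaulay of dimension $d$, it is Ulrich by Lemma \ref{ulrich}(2), and so $G_\M$ is regular by Lemma \ref{ulrich}(3). Its cotangent space is $\m/(\m^2+I)\oplus I/\m I$, whence
$$\mu(\m/I)+\mu(I)=d.$$
So a minimal generating set of $I$ extends to a generating set of $\m$ with $d$ elements. This is (2).

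$(2)\Rightarrow(1)$ Write $\m=(a_1,\dots,a_d)$ with $I=(a_1,\dots,a_r)$. The module $D$ lives in degrees $\ge2$, so the formula $ax=at\cdot\theta(x)$ gives $ID\subseteq(It)D$. Therefore
$$\M D=(a_1t,\dots,a_rt,a_{r+1},\dots,a_d)D.$$
Lemma \ref{ulrich}(1) and Corollary \ref{crit} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $a_1,\dots,a_r$ is a regular sequence, $\gr_Q(R)$ is a polynomial ring in $r$ variables over the Cohen--Macaulay ring $R/Q$. It is thus Cohen--Macaulay with $a$-invariant $-r\le-3$, and Theorem \ref{C} applies. The $a_i$ generate $Q$ minimally, so the conditions (2) of the two theorems agree.
\end{proof}

\section{The case where the ideal is a socle ideal}

In this section $(R,\m)$ is regular of dimension $d\ge3$, $Q=(a_1,\dots,a_d)\ne\m$ is a parameter ideal, $I=Q:\m$, and $G=\gr_I(R)$. Since $R/Q$ is Gorenstein, $\ell(I/Q)=1$. Hence $\ell(I/\m Q)=d+1$, and $\mu(I)$ is $d$ or $d+1$. In the first case $I$ is a parameter ideal and Theorem \ref{A} applies, so we concentrate on the second. The equality $I^2=QI$ below is well known, and the argument for it goes back to \cite{CPV, CP}.

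\begin{lem}\label{socle}
Suppose that $\mu(I)=d+1$. Then $I^2=QI$, and $G$ is Cohen--Macaulay with $\rma(G)=1-d$. Moreover $[\K_G]_{d-1}\cong R/\m$, and $[\K_G]_{n+1}=(Qt)[\K_G]_n$ for $n\ge d$.
\end{lem}

\begin{proof}
Comparing lengths gives $\m I=\m Q$. Hence $I^2\subseteq Q$ and $\m I^2=\m Q^2\subseteq Q^2$. So $I^2/Q^2$ lies in the socle of the free $R/Q$-module $Q/Q^2$. That socle is $QI/Q^2$, and thus $I^2=QI$.

It follows that $Q\cap I^n=QI^{n-1}$ for all $n\ge1$. By the criterion of Valabrega and Valla \cite[Corollary 2.7]{VV}, this condition on the regular sequence $a_1,\dots,a_d$ implies that $a_1t,\dots,a_dt$ is regular on $G$. So $G$ is Cohen--Macaulay. The Artinian ring $\overline G=G/(Qt)G$ has just two nonzero components, $R/I$ in degree $0$ and $I/Q\cong R/\m$ in degree $1$. Its canonical module is its graded Matlis dual, and $\K_G/(Qt)\K_G\cong\K_{\overline G}(-d)$. The latter module therefore lives in degrees $d-1$ and $d$, and is $R/\m$ in degree $d-1$. The remaining assertions follow.
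\end{proof}

Thus if $\mu(I)=d+1$ we are in Setting \ref{set}, and we use its notation. Theorem \ref{C} covers $d\ge4$. In dimension three we have the following.

\begin{prop}\label{three}
Suppose that $d=3$ and $\mu(I)=4$. Then $\e(D)=\ell(\m/I)$ and $\mu(D)=\mu(\m/I)$. Consequently, $\calR$ is an almost Gorenstein graded ring if and only if $\m^2\subseteq I$.
\end{prop}

\begin{proof}
Write $K_1=R\eta\cong R$. By Proposition \ref{key}(2), $\theta$ embeds $K_2$ in $R\eta$ with cokernel $[\K_G]_2\cong R/\m$, so $\theta(K_2)=\m\eta$. By Proposition \ref{key}(3), $\theta$ takes $(It)\eta$ onto $I\eta$. Hence $D_2\cong\m/I\ne0$.

We claim that $K_n=(Qt)K_{n-1}$ for all $n\ge3$. This holds for large $n$, because $I^2=QI$ makes $K$ a finitely generated $R[Qt]$-module. Suppose that it holds for $n+1$, where $n\ge3$. Since $[\K_G]_{n+1}=(Qt)[\K_G]_n$, Proposition \ref{key}(2) yields
$$K_n=(Qt)K_{n-1}+\theta(K_{n+1})=(Qt)K_{n-1}+(Qt)\theta(K_n)=(Qt)K_{n-1}.$$
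The claim follows by descending induction.

Therefore $D$ is generated by $D_2$, and $D/(Qt)D\cong\m/I$. In particular $ID=0$, so $D$ is a $G$-module, and it is Cohen--Macaulay of dimension $3$ by Corollary \ref{crit}. The ideal $(a_1t,a_2t,a_3t)G$ is a reduction of $\M G$, since $\m/I$ is nilpotent and $I^2=QI$. Hence
$$\e(D)=\ell(D/(Qt)D)=\ell(\m/I),\qquad\mu(D)=\mu(\m/I).$$
These numbers are equal exactly when $\m^2\subseteq I$, and Corollary \ref{crit} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
When $d=3$, an ideal between $\m^2$ and $\m$ has the form $(x_1,\dots,x_i)+\m^2$ for a regular system of parameters $x_1,x_2,x_3$. Its minimal number of generators is $6,4,3,3$ for $i=0,1,2,3$, respectively. So the second alternative in (2) says precisely that
$$d=3,\qquad\mu(I)=4,\qquad\m^2\subseteq I.$$

If $\mu(I)=d$, condition (2) therefore means $I=\m$, and this is equivalent to (1) by Theorem \ref{A}. Suppose that $\mu(I)=d+1$, so that $I\ne\m$. If $d\ge4$, then (2) fails, and (1) fails by Theorem \ref{C}, since $\rma(G)=1-d\le-3$ and $\mu(I)>d$. If $d=3$, the equivalence is Proposition \ref{three}.
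\end{proof}

We close with an example, whose case $p=2$ is the final example of \cite{GMTY}.

\begin{ex}
Let $\m=(x,y,z)$ with $d=3$, and let $Q=(x,y^p,z^q)$ with $p,q\ge2$. Then $I=Q+(y^{p-1}z^{q-1})$ needs four generators, and Proposition \ref{three} gives $\e(D)=pq-2$ and $\mu(D)=2$. So $\calR(I)$ is an almost Gorenstein graded ring exactly when $p=q=2$. Here $\rma(G)=-2$, which shows that the bound $-3$ in Theorem \ref{C} cannot be relaxed.
\end{ex}

\end{document}
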